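\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\iu}{\mathrm{i}\mkern1mu}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Bound states of a photon and two-level atoms]{A Photon Coupled to Two-Level Atoms:\\ An Elementary Proof of the Bound State Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonlocal system that governs one photon in a medium of two-level atoms. Hiltunen, Kraisler, Schotland and Weinstein showed that it always has a bound state in one dimension, while in higher dimensions a cube of atoms has a negative-frequency bound state at high density and none at low density. Their proof rests on the Birman--Schwinger principle and the sharp fractional Sobolev inequality. We give a short proof that needs neither. Existence follows from two explicit trial functions, and nonexistence from the one-dimensional square well. The constants are at least as good as the original ones, and they are asymptotically sharp in high dimension.
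\end{abstract}

\maketitle

\section{Introduction}

This paper concerns an eigenvalue problem from quantum optics. In the model of Kraisler and Schotland \cite{KS}, a quantized scalar field is coupled to two-level atoms with number density $\rho(\bx)$, $\bx\in\R^d$. A state carrying one excitation is a pair $\Psi=(\psi,\phi)$ of field and atomic amplitudes, which evolves according to $\iu\partial_t\Psi=H\Psi$ with
\begin{equation}\label{eq:H}
H=\begin{pmatrix}c(-\Delta)^{1/2} & g\sqrt{\rho}\\ g\sqrt{\rho} & \Omega\end{pmatrix}.
\end{equation}
Here $c>0$ is the speed of light, $\Omega>0$ is the atomic frequency, and $g\neq0$ is a real coupling constant. With the convention $\hat\psi(\bk)=\int e^{-\iu\bk\cdot\bx}\psi(\bx)\,\d\bx$, the operator $(-\Delta)^{1/2}$ multiplies $\hat\psi$ by $|\bk|$. We denote its quadratic form by
\begin{equation}
T(\psi)=\int_{\R^d}|\bk|\,|\hat\psi(\bk)|^2\frac{\d\bk}{(2\pi)^d}.
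\end{equation}
A \emph{bound state} of frequency $\omega$ is a nonzero square-integrable solution of $H\Psi=\omega\Psi$.

The main theorem on bound states is due to Hiltunen, Kraisler, Schotland and Weinstein \cite[Theorem 2.2]{HKSW}. It gives existence for $d=1$ and, for a uniform cube of atoms with $d\ge2$, conditions for both nonexistence and existence. They prove existence by following the eigenvalues of a family of Birman--Schwinger operators as $\omega$ varies. For scalar operators such as $(-\Delta)^{1/2}-V$ on the line, a variational proof of existence was given by Hoang, Hundertmark, Richter and Vugalter \cite{HHRV}; see also \cite{YL} for the planar Laplacian. The standard reduction of a block operator to a scalar one by a Schur complement has been applied to \eqref{eq:H}, with a quadratic density, by Johar and Kraisler \cite{JK}.

The deepest ingredient of \cite[Theorem 2.2]{HKSW} enters in the nonexistence statement, which is deduced from the sharp Sobolev inequality \cite[Theorem 8.4]{LL}
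\begin{equation}\label{eq:Sob}
T(\psi)\ge S_d\|\psi\|_{L^{2d/(d-1)}}^2,\qquad S_d=\frac{d-1}{2}\,|\Sph^d|^{1/d}.
\end{equation}
Here $|\Sph^d|$ is the area of the unit sphere in $\R^{d+1}$. The constant $S_d$ is part of the statement, so a Sobolev inequality with a smaller constant does not suffice. Proofs of \eqref{eq:Sob} use rearrangement and conformal symmetry \cite{Lieb,CL}, the existence and second variation of an optimizer \cite{FL}, or optimal transport \cite{Naz}.

Our result is an elementary proof of the whole theorem, restated below with improved constants as Theorem~\ref{thm:main}. Completing a square reduces all three parts to the sign of one scalar quadratic form, and each existence statement then takes a few lines. For nonexistence we do not use \eqref{eq:Sob}, or any substitute from the literature. Instead, we dominate $1/|\bk|$ by an integral of products of one-dimensional resolvents. On a cube each product has an explicit positive eigenfunction, and what remains is calculus in one variable. We have not found this estimate (Lemma~\ref{lem:cube} for $d\ge3$) in earlier work. The other steps are known devices, credited where they occur.

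Section~\ref{sec:bound} contains the theorem and its proof. Section~\ref{sec:disc} discusses the sharpness of the constants, and Appendix~\ref{app:const} compares our constant with $S_d$.

\section{Bound states}\label{sec:bound}

Throughout, the density is subject to the hypotheses of \cite{HKSW}:
\begin{enumerate}[label=\textbf{H.\arabic*}]
\item $\rho$ is nonnegative. \label{H1}
\item $\rho$ vanishes outside a bounded set. \label{H2}
\item $\rho$ belongs to $L^\infty(\R^d)$. \label{H3}
\end{enumerate}
The off-diagonal part of \eqref{eq:H} is then bounded and symmetric, so $H$ is self-adjoint on the domain $H^1(\R^d)\times L^2(\R^d)$ and bounded below. Unmarked norms and inner products are those of $L^2$.

\subsection{Conditions for existence and nonexistence}

For the density $\rho=\rho_0\chi_{[-R,R]^d}$, the relevant dimensionless parameter is
\[
\gamma=\frac{2g^2\rho_0R}{\Omega c}.
\]
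We compare it with the constants
\begin{equation}\label{eq:Lambda}
\Lambda_2=\sqrt\pi,\qquad \Lambda_d=\sqrt d\,\arccos\Bigl(\frac3d-1\Bigr)\quad(d\ge3).
\end{equation}

\begin{theorem}\label{thm:main}
Let $H$ be the operator \eqref{eq:H}.
\begin{enumerate}
\item Let $d=1$. If $\rho$ satisfies \ref{H1}--\ref{H3} and is not zero almost everywhere, then $H$ has a negative eigenvalue.
\item Let $d\ge2$ and $\rho=\rho_0\chi_{[-R,R]^d}$. If $\gamma\le\Lambda_d$, and in particular if $\gamma\le S_d$, then $H\ge0$. Thus $H$ has no negative eigenvalue.
\item Let $d\ge2$ and $\rho=\rho_0\chi_{[-R,R]^d}$. If $\omega<0$ and
\begin{equation}\label{eq:large}
g^2\rho_0\ge(\Omega+|\omega|)\Bigl(\frac{\pi\sqrt d\,c}{2R}+|\omega|\Bigr),
\end{equation}
then $H$ has an eigenvalue in $(-\infty,\omega]$. If $\gamma>\pi\sqrt d$, then $H$ has a negative eigenvalue.
\end{enumerate}
\end{theorem}

\begin{remark}
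Theorem~\ref{thm:main} contains \cite[Theorem 2.2]{HKSW}. In Part 1, the necessary assumption $\rho\ne0$ is implicit there. In Part 2, the condition $\gamma<S_d$ is the one proved there. The printed statement omits the factor $c$ from $\gamma$, a misprint which would contradict Part 3 for small $c$. In Part 3, the two conditions of \cite{HKSW} are
\[
g^2\rho_0\ge K(\Omega+|\omega|)\Bigl(\frac{\pi\tilde c}{2R}+|\omega|\Bigr)
\qquad\text{and}\qquad \gamma>K\pi,
\]
with $K$ unspecified and $\tilde c$ arising from the bound $c|\bk|\le\tilde c|\bk|_\infty$. Theorem~\ref{thm:main} shows that $K=\sqrt d$ works in both, for any $\tilde c\ge c$.
\end{remark}

To prepare for the proof, we define for $\omega\le0$ and $\psi\in H^1(\R^d)$
\begin{equation}
q_\omega(\psi)=c\,T(\psi)+|\omega|\,\|\psi\|^2-\frac{g^2}{\Omega+|\omega|}\int_{\R^d}\rho|\psi|^2\,\d\bx .
\end{equation}
Completing the square in $\phi$, we have for $\Psi=(\psi,\phi)$
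\begin{equation}\label{eq:square}
\langle\Psi,(H-\omega)\Psi\rangle=q_\omega(\psi)+(\Omega+|\omega|)\Bigl\|\phi+\frac{g\sqrt\rho\,\psi}{\Omega+|\omega|}\Bigr\|^2 .
\end{equation}
Let $E=\inf_{\|\Psi\|=1}\langle\Psi,H\Psi\rangle$. Since $\phi$ can be chosen to make the last term of \eqref{eq:square} vanish, any $\psi\neq0$ satisfies
\begin{equation}\label{eq:test}
q_0(\psi)<0\ \Longrightarrow\ E<0,\qquad\qquad q_\omega(\psi)\le0\ \Longrightarrow\ E\le\omega .
\end{equation}

\begin{lemma}\label{lem:eig}
If $E<0$, then $E$ is an eigenvalue of $H$.
\end{lemma}

\begin{proof}
This is the usual weak compactness argument. Since $E$ is the bottom of the spectrum, there are unit vectors $\Psi_n=(\psi_n,\phi_n)$ with $(H-E)\Psi_n\to0$. The first row of this relation shows that $\psi_n$ is bounded in $H^1$. Hence a subsequence of $\Psi_n$ converges weakly in $H^1\times L^2$ to some $\Psi=(\psi,\phi)$, and $H\Psi=E\Psi$. By Rellich's theorem, weak convergence in $H^1$ implies convergence in $L^2$ on bounded sets, so $\sqrt\rho\,\psi_n\to\sqrt\rho\,\psi$ in $L^2$. The diagonal entries of $H$ are nonnegative, and therefore
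\[
0>E=\lim_n\,\langle\Psi_n,H\Psi_n\rangle\ge\lim_n 2g\Re\langle\phi_n,\sqrt\rho\,\psi_n\rangle=2g\Re\langle\phi,\sqrt\rho\,\psi\rangle .
\]
Thus $\Psi\ne0$.
\end{proof}

\subsection{An estimate on the cube}

The next lemma takes the place of \eqref{eq:Sob}. For $d=2$ we use a pointwise bound on the Fourier transform, in the manner of Li and Yau \cite{LY}. For $d\ge3$ we use Schur's test, with the textbook ground state of the square well as weight.

\begin{lemma}\label{lem:cube}
Let $d\ge2$. If $f\in L^2(\R^d)$ vanishes outside $Q=[-1,1]^d$, then
\begin{equation}\label{eq:cube}
\int_{\R^d}\frac{|\hat f(\bk)|^2}{|\bk|}\frac{\d\bk}{(2\pi)^d}\le\frac{2}{\Lambda_d}\|f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We take $\|f\|=1$, so that $\d\mu=(2\pi)^{-d}|\hat f|^2\,\d\bk$ is a probability measure. If $d=2$, then $|\hat f|^2\le|Q|=4$ by Cauchy--Schwarz, and
\[
\int\frac{\d\mu}{|\bk|}\le\frac1{\sqrt\pi}+\frac1{\pi^2}\int_{|\bk|<\sqrt\pi}\Bigl(\frac1{|\bk|}-\frac1{\sqrt\pi}\Bigr)\d\bk=\frac2{\sqrt\pi}.
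\]
From now on $d\ge3$.

\smallskip
\noindent\emph{Step 1: the square well.}
Fix $\theta\in(0,\pi/2)$ and put $r=(\cot\theta)/\theta$. Let $u(x)=\cos(\theta x)$ for $|x|\le1$ and $u(x)=e^{-(|x|-1)/r}\cos\theta$ for $|x|>1$. The choice of $r$ makes $u$ continuously differentiable, and
\[
\sin^2\theta\,(u-r^2u'')=\chi_{[-1,1]}\,u .
\]
Equivalently, $G*(\chi_{[-1,1]}u)=(\sin^2\theta)\,u$, where $G(x)=e^{-|x|/r}/(2r)$ has Fourier transform $(1+r^2k^2)^{-1}$. Hence the positive functions $P(\bx)=\prod_jG(x_j)$ and $U(\bx)=\prod_ju(x_j)$ satisfy $P*(\chi_QU)=(\sin^{2d}\theta)\,U$. Integrating
\[
2|f(\bx)f(\by)|\le|f(\bx)|^2\frac{U(\by)}{U(\bx)}+|f(\by)|^2\frac{U(\bx)}{U(\by)}
\]
against $P(\bx-\by)$ over $Q\times Q$ gives $\langle f,P*f\rangle\le\sin^{2d}\theta$. By the arithmetic--geometric mean inequality and Plancherel's theorem,
\begin{equation}\label{eq:product}
\int\Bigl(1+\frac{r^2|\bk|^2}{d}\Bigr)^{-d}\d\mu\le\int\prod_{j=1}^d\frac1{1+r^2k_j^2}\,\d\mu=\langle f,P*f\rangle\le\sin^{2d}\theta .
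\end{equation}

\smallskip
\noindent\emph{Step 2: integration in $r$.}
As $\theta$ increases from $0$ to $\pi/2$, $r$ decreases from $\infty$ to $0$. We integrate \eqref{eq:product} over $r\in(0,\infty)$, rescaling on the left and integrating by parts on the right. The boundary term $r\sin^{2d}\theta$ vanishes at both ends, so
\[
\sqrt d\int_0^\infty\frac{\d s}{(1+s^2)^d}\int\frac{\d\mu}{|\bk|}\le\int_0^{\pi/2}\frac{m(\theta)}{\theta}\,\d\theta,
\]
where $m(\theta)=\cot\theta\,(\sin^{2d}\theta)'=2d\sin^{2d-2}\theta\cos^2\theta$. The same integration by parts, with $s=\cot\theta$, shows that $\int_0^\infty(1+s^2)^{-d}\,\d s=\int_0^{\pi/2}m\,\d\theta$. Thus, if $\nu$ is the probability measure on $(0,\pi/2)$ proportional to $m(\theta)\,\d\theta$,
\begin{equation}\label{eq:mean}
\sqrt d\int\frac{\d\mu}{|\bk|}\le\int\frac{\d\nu}{\theta}.
\end{equation}

\smallskip
\noindent\emph{Step 3: Jensen's inequality.}
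Since $(\sin^{2d-3}\theta\cos^3\theta)'$ has integral zero over $(0,\pi/2)$, we have $\int\cot^2\theta\,\d\nu=3/(2d-3)$. Moreover, $1/\theta$ is a concave function of $y=\cot^2\theta$. Indeed, its derivative with respect to $y$ is $\sin^3\theta/(2\theta^2\cos\theta)$. This increases with $\theta$, and hence decreases with $y$, because
\[
\frac{\d}{\d\theta}\log\frac{\sin^3\theta}{\theta^2\cos\theta}=\frac{1+2\cos^2\theta}{\sin\theta\cos\theta}-\frac2\theta\ge\frac2{\sin\theta}-\frac2\theta>0 .
\]
Jensen's inequality now bounds the right-hand side of \eqref{eq:mean} by $1/\theta_d$, where $\cot^2\theta_d=3/(2d-3)$. This means $\cos2\theta_d=3/d-1$, so $2\sqrt d\,\theta_d=\Lambda_d$, and \eqref{eq:cube} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[\textbf{\textup{Proof of Part 1}}]
Following the idea of \cite{HHRV}, we let $\hat\psi$ be a truncation of the reciprocal of the symbol $|k|$. For $L>0$, put
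\[
\psi_L(x)=\frac1L\int_{e^{-L}}^1\frac{\cos kx}{k}\,\d k .
\]
Then $\hat\psi_L(k)=\pi/(L|k|)$ for $e^{-L}<|k|<1$, and $\hat\psi_L$ vanishes elsewhere. Thus $\psi_L\in H^1(\R)$ and $T(\psi_L)=\pi/L$. From $0\le1-\cos kx\le k^2x^2/2$ we get $|1-\psi_L(x)|\le x^2/(4L)$, so $\psi_L\to1$ uniformly on the support of $\rho$ as $L\to\infty$. Therefore
\[
\lim_{L\to\infty}q_0(\psi_L)=-\frac{g^2}{\Omega}\int_\R\rho\,\d x<0 .
\]
By \eqref{eq:test} and Lemma~\ref{lem:eig}, $E$ is a negative eigenvalue.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Part 2}}]
Let $\psi\in H^1(\R^d)$ and $f=\chi_Q\psi$. Cauchy--Schwarz in Fourier space and Lemma~\ref{lem:cube} give
\[
\|f\|^4=|\langle f,\psi\rangle|^2\le\frac2{\Lambda_d}\|f\|^2\,T(\psi),
\qquad\text{so}\qquad T(\psi)\ge\frac{\Lambda_d}{2}\int_Q|\psi|^2\,\d\bx .
\]
We apply this to $\psi(R\,\cdot)$, for which $T(\psi(R\,\cdot))=R^{1-d}T(\psi)$, and obtain
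\[
q_0(\psi)\ge\frac{c}{2R}(\Lambda_d-\gamma)\int_{[-R,R]^d}|\psi|^2\,\d\bx\ge0 .
\]
Hence $H\ge0$ by \eqref{eq:square}. The inequality $S_d\le\Lambda_d$ is checked in Appendix~\ref{app:const}.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Part 3}}]
We use the familiar comparison with the Dirichlet Laplacian; compare \cite{BK}. Let $\psi(\bx)=\prod_j\cos(\pi x_j/(2R))$ on $[-R,R]^d$ and $\psi=0$ elsewhere. Then $\psi\in H^1(\R^d)$, and Cauchy--Schwarz gives $T(\psi)\le\|\psi\|\,\|\nabla\psi\|=\frac{\pi\sqrt d}{2R}\|\psi\|^2$. Under \eqref{eq:large},
\[
q_\omega(\psi)\le\Bigl(\frac{\pi\sqrt d\,c}{2R}+|\omega|-\frac{g^2\rho_0}{\Omega+|\omega|}\Bigr)\|\psi\|^2\le0 .
\]
By \eqref{eq:test} and Lemma~\ref{lem:eig}, $E\le\omega$ is an eigenvalue. Finally, if $\gamma>\pi\sqrt d$, then \eqref{eq:large} holds for all $\omega<0$ close enough to $0$.
\end{proof}

\section{Discussion}\label{sec:disc}

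We have obtained the bound state theorem of \cite{HKSW} from one algebraic identity, Rellich's theorem and explicit integrals. The proof also locates the onset of binding. By scaling and \eqref{eq:square}, for each $d\ge2$ there is a critical value $\gamma_d^*$ such that the cube has a negative-frequency bound state exactly when $\gamma>\gamma_d^*$. Theorem~\ref{thm:main} gives
\[
\Lambda_d\le\gamma_d^*\le\pi\sqrt d .
\]
As $d\to\infty$,
\[
\pi\sqrt d-\Lambda_d=2\sqrt d\,\arcsin\sqrt{\frac{3}{2d}}\longrightarrow\sqrt6 .
\]
Hence $\gamma_d^*=\pi\sqrt d+O(1)$, and the thresholds in Parts 2 and 3 are both asymptotically sharp. In comparison, Stirling's formula gives $S_d/\gamma_d^*\to\sqrt{e/(2\pi)}\approx0.66$.

We close with two comments on scope.
\begin{enumerate}
\item (Other shapes) For $d\ge3$, Lemma~\ref{lem:cube} relies on the product structure of the cube, which is the setting of the theorem. For a general density, \eqref{eq:Sob} remains the natural tool.
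\item (Counting and resonances) The bound on the number of bound states and the asymptotics for small inclusions are separate results of \cite{HKSW}. They are neither used nor reproved here.
\end{enumerate}

\appendix

\section{Comparison of $\Lambda_d$ and $S_d$}\label{app:const}

For $d=2$ we have $S_2=\frac12\sqrt{4\pi}=\Lambda_2$. Let $d\ge3$. Since $\arcsin t\ge t\ge\pi t/4$ on $[0,1]$,
\[
\Lambda_d=\sqrt d\,\Bigl(\frac\pi2+\arcsin\Bigl(1-\frac3d\Bigr)\Bigr)\ge\frac{d-1}{2}\cdot\frac{3\pi}{2\sqrt d}.
\]
It therefore suffices to show that $a_d=|\Sph^d|\bigl(2\sqrt d/(3\pi)\bigr)^d$ is at most $1$. From $|\Sph^3|=2\pi^2$, $|\Sph^4|=8\pi^2/3$ and $|\Sph^{d+2}|=2\pi|\Sph^d|/(d+1)$ we find
\[
a_3=\frac{16}{3\sqrt3\,\pi}<1,\qquad a_4=\frac{2048}{243\pi^2}<1,\qquad
\frac{a_{d+2}}{a_d}=\frac{8}{9\pi}\,\frac{d+2}{d+1}\Bigl(1+\frac2d\Bigr)^{d/2}\le\frac{10e}{9\pi}<1 .
\]
By induction, $S_d<\Lambda_d$ for every $d\ge3$. \qed

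\end{document}
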